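\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\hg}{\hat g}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Multilevel Tree Push-Pull is Minimax Optimal\\ for Distributed Learning with Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ agents that minimize the average of their smooth local costs, where in each iteration an agent draws one stochastic gradient and communicates with at most $B$ peers. We determine the optimal number of iterations up to absolute constants. For nonconvex objectives it is
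\[
\log_{B+1}n+\frac{L\Delta}{\eps^2}\Big(1+\log_{B+1}\Big(1+\frac{\sigma^2}{\eps^2}\Big)+\frac{\sigma^2}{n\eps^2}\Big),
\]
and we obtain a corresponding formula for strongly convex objectives. The upper bounds are attained by a new method, Multilevel Tree Push-Pull (MTPP), under arbitrary data heterogeneity. The lower bounds hold for all randomized algorithms and all topologies, including adaptive ones. With constant degree, the optimal transient times are $\Theta(n\log^2n)$ and $\Theta(\log^2n)$ in the two settings, so the centralized values $\Theta(n)$ and $\Theta(\log n)$ cannot be reached.
\end{abstract}

\section{Introduction}

Agents $1,\dots,n$ hold cost functions $f_i:\R^p\to\R$ and wish to solve
\begin{equation}\label{eq:obj}
\min_{x\in\R^p} f(x):=\frac1n\sum_{i=1}^n f_i(x).
\end{equation}
Agent $i$ sees $f_i$ only through stochastic gradients, and the $f_i$ may differ arbitrarily. In a data center any two agents can be connected, but each agent can serve only a few connections at a time. One therefore looks for a method of small degree with a short \emph{transient time}, the number of iterations after which it matches the rate of centralized SGD.

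You and Pu \cite{btpp} proposed the B-ary Tree Push-Pull method (BTPP). On a tree of depth $d\asymp\log_Bn$, they bounded the average squared gradient norm by
\begin{equation}\label{eq:btpp}
O\Big(\sigma\sqrt{\frac{L\Delta}{nT}}+\frac{d^2(\sigma L\Delta)^{2/3}}{(\sqrt n\,T)^{2/3}}+\frac{d^3L\Delta}{T}+\frac{\sum_i\norm{\nabla f_i(x_0)}^2}{nT}\Big),
\end{equation}
which gives transient time $O(nd^{12})$. Other tree methods give $O(nd^2)$, and centralized SGD has transient time $\Theta(n)$. This leaves two questions. Can a method of constant degree match centralized SGD? And must the latency $d$ of the network be paid at every optimization step?

Both answers are negative. The latency $d$ is paid only once. After that, each step costs the time needed to hear from $\sigma^2/\eps^2$ agents, which is logarithmic in the noise level, and no algorithm or topology avoids this cost.

\subsection{Related Works}

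\paragraph{Decentralized Learning.} The best general bound that we know for \eqref{eq:obj} on a tree is $O(\frac{L\Delta}{\eps^2}(d+\frac{\sigma^2}{n\eps^2}))$, attained by DeFacto \cite{lu} and Amelie SGD \cite{tr}. For gossip with spectral gap $\delta$, DeTAG \cite{lu} and MG-DSGD \cite{yuan} replace $d$ by $\delta^{-1/2}$ times a logarithm. For strongly convex $f$, accelerated minibatch SGD \cite{gl} on a tree needs $O(d\sqrt\kappa\log\frac\Delta\eps+\frac{\sigma^2}{n\mu\eps})$ iterations. The recent accelerated gossip methods \cite{kak,sun} are optimal up to logarithmic factors and assume that each $f_i$ is convex. Mudag \cite{ye} allows nonconvex $f_i$ with exact gradients, and loses a logarithm of the condition number.

\paragraph{Topology Design.} One-peer exponential graphs \cite{ying} and EquiTopo \cite{song} have constant degree, with proved transient times $\tilde O(n^3)$. BTPP places the Push-Pull method \cite{pushpull} on two trees, and \cite{stpp} extends it to general spanning trees.

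\paragraph{Lower Bounds.} The bounds of \cite{lu,yuan,kak} use particular graphs in which two large sets of agents are far apart. They do not apply when the topology can be chosen, since a bounded-degree expander has no such sets. Tyurin and Richt\'arik \cite{tr} treat general graphs and zero-respecting algorithms. Their homogeneous bound loses a factor $\log n$, which is the factor at issue here. Their heterogeneous bound concerns a larger class in which only $f$ is $L$-smooth. For our class, the best topology-independent bound that we know is the centralized one \cite{arj}.

\begin{table}[t]
\centering\small
\begin{tabular}{lcc}
\toprule
& Iterations to reach $\E\norm{\nabla f}^2\le\eps^2$ & Transient time\\
\midrule
BTPP \cite{btpp} & see \eqref{eq:btpp} & $O(nd^{12})$\\
DeFacto \cite{lu}, Amelie SGD \cite{tr} & $O\big(\frac{L\Delta}{\eps^2}(d+\frac{\sigma^2}{n\eps^2})\big)$ & $O(nd^2)$\\[2pt]
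Centralized lower bound \cite{arj} & $\Omega\big(\frac{L\Delta}{\eps^2}(1+\frac{\sigma^2}{n\eps^2})\big)$ & $\Omega(n)$\\[2pt]
\textbf{This paper} & $\Theta\big(d+\frac{L\Delta}{\eps^2}(D(\frac{\sigma^2}{\eps^2})+\frac{\sigma^2}{n\eps^2})\big)$ & $\Theta(nd^2)$\\
\bottomrule
\end{tabular}
\caption{Smooth nonconvex objectives with degree $B$. The quantities $d$ and $D$ are defined in \eqref{eq:D}.}
\end{table}

\subsection{Main Contribution}
\begin{itemize}
\item We find the minimax iteration complexity of \eqref{eq:obj} for every $n$, $B$ and noise level, in the nonconvex and strongly convex settings and under the assumptions of \cite{btpp}.
\item MTPP replaces the cost $d$ per step of earlier tree methods by a logarithm of the noise level. This saves up to a factor $\log n$. The bound has no heterogeneity term, and acceleration needs no convexity of the individual $f_i$.
\item We prove that the remaining logarithm is necessary. In particular, the transient time $O(nd^2)$ implied by \cite{lu,tr} cannot be improved by any method of degree $B$.
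\end{itemize}

\subsection{Notation and Preliminaries}

Throughout, $n\ge2$, $B\ge1$, the starting point is $0$, and $f(0)-f^*\le\Delta$, where $f^*=\inf f$. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants. Put
\begin{equation}\label{eq:D}
d=\lceil\log_{B+1}n\rceil,\qquad D(a)=1+\log_{B+1}\max\{1,a\}.
\end{equation}
Then $D(n)\asymp d$, and $D(ba)\le D(a)+\log_2b$ for $b\ge1$.

\begin{assumption}\label{a:var}
A query of agent $i$ at $x$ returns $g_i(x,\xi)$ for a fresh independent sample $\xi$. Its mean is $\nabla f_i(x)$ and its variance is at most $\sigma^2$, where $\sigma>0$.
\end{assumption}
\begin{assumption}\label{a:smooth}
Every $f_i$ is bounded below and $\nabla f_i$ is $L$-Lipschitz.
\end{assumption}
\begin{assumption}\label{a:sc}
The average $f$ is $\mu$-strongly convex. We write $x^*$ for its minimizer and $\kappa=L/\mu$.
\end{assumption}

In one iteration of a \emph{degree-$B$ algorithm}, each agent makes one query. Messages are then sent along a directed graph whose in-degrees and out-degrees are at most $B$. Queries and messages are measurable functions of a shared random seed, the graphs used so far, and what the agent has received. After $T$ iterations, agent 1 outputs a point $\hat x$.

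Our lower bounds allow messages of any length. They also allow each graph to depend on the instance and on everything that has happened so far. MTPP needs neither freedom: each agent sends and receives at most $B$ vectors of $\R^p$ per iteration, on a schedule drawn in advance.

Let $T_{\rm nc}(\eps)$ be the least $T$ such that, in every dimension, some degree-$B$ algorithm guarantees $\E\norm{\nabla f(\hat x)}^2\le\eps^2$ under Assumptions \ref{a:var} and \ref{a:smooth}. Define $T_{\rm sc}(\eps)$ in the same way, with Assumption \ref{a:sc} added and the guarantee $\frac\mu2\E\norm{\hat x-x^*}^2\le\eps$.

\subsection{Organization of the Paper}
Section \ref{sec:method} gives the method and the results, and Section \ref{sec:analysis} states the key lemmas. Section \ref{sec:concl} concludes. All proofs are in the appendices.

\section{Multilevel Tree Push-Pull Method}\label{sec:method}

\subsection{Communication Graphs}

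As in BTPP, the agents fill a tree layer by layer, with agent 1 as the root in layer $0$. We use branching factor $B+1$, so the depth is at most $d$. Iterates are pulled down the tree and gradient sums are pushed up. Let
\[
H=\lfloor(d-1)/4\rfloor,\qquad k_j=2j\quad(0\le j\le H),\qquad k_{H+1}=2d.
\]
Layers $0,\dots,H$ are full, and
\begin{equation}\label{eq:H}
(B+1)^H\le n^{1/4},\qquad k_{j+1}\le8(j+1)\quad(0\le j\le H).
\end{equation}
Agents in these layers also recruit temporary \emph{teams} of uniformly random agents.

\subsection{Algorithm}

With $\gamma=1/(2L)$, momentum $\beta\in[0,1)$ and $x_0=y_0=0$, the root runs $K$ steps of
\begin{equation}\label{eq:rec}
x_{t+1}=y_t-\gamma\hg_t,\qquad y_{t+1}=x_{t+1}+\beta(x_{t+1}-x_t).
\end{equation}
All of $x_t,y_t,\hg_t$ are zero for $t<0$. A distant agent cannot learn $y_t$ in time to contribute to $\hg_t$, but it can compute the \emph{forecast}
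\begin{equation}\label{eq:forecast}
y_{t,k}=-\gamma\sum_{l>k}(1+\beta+\dots+\beta^l)\,\hg_{t-l}.
\end{equation}
This is the result of running $k$ steps of \eqref{eq:rec} from $(x_{t-k},y_{t-k})$ with zero gradients. In particular $y_{t,0}=y_t$.

The method takes target variances $\nu_t^2>0$ with $\nu_{t+1}^2\le\nu_t^2\le\frac32\nu_{t+1}^2$. For a large absolute constant $C_0$, set
\[
m_t=\lceil C_0\max\{1,\sigma^2/\nu_t^2\}\rceil,\qquad M_{t,j}=(B+1)^jm_{t-j}.
\]
Let $t_1$ be the number of $t\in\{0,\dots,K-1\}$ with $m_t\le n^{1/4}$. For $t<t_1$ the estimator is
\begin{equation}\label{eq:est}
\hg_t=\frac1n\sum_{i=1}^ng_i(y_{t,2d})+\sum_{j=0}^{\min\{H,t\}}\frac1{M_{t,j}}\sum_{i\in I_{t,j}}\big[g_i(y_{t,k_j})-g_i(y_{t,k_{j+1}})\big].
\end{equation}
Here $I_{t,j}$ is a list of $M_{t,j}$ independent uniform agents, and every occurrence of $g_i$ uses a fresh sample. Thus all agents evaluate an old forecast, and successively smaller and faster groups correct it.

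\medskip\noindent\textbf{Algorithm 1 (MTPP).} In each slot $s=-d,\dots,t_1-1$, every agent $i$ in layer $j$ works for step $t=s+j$ as follows. It skips items 2--4 unless $0\le t<t_1$.
\begin{enumerate}
\item If $j\ge1$, pull $(x_{s-j},y_{s-j})$ from the parent and store it.
\item Compute $\frac1ng_i(y_{t,2d})$.
\item If $j\le H$ and $s\ge0$, recruit a team of $m_s$ independent uniform agents. Collect the sum of their gradient differences in \eqref{eq:est}, divide it by $M_{t,j}$, and add it to the result of item 2.
\item Add the sums that the children pushed in slot $s-1$, and push the total to the parent. At the root the total is $\hg_s$, and the root applies \eqref{eq:rec}.
\end{enumerate}
For $t=t_1,\dots,K-1$, broadcast $y_t$ down the tree, and let $\hg_t$ be the average of $\lceil\sigma^2/(n\nu_t^2)\rceil$ stochastic gradients per agent at $y_t$.

\medskip
Estimator \eqref{eq:est} builds on control variates \cite{svrg} and on multilevel telescoping over earlier iterates \cite{giles,fs}. Extrapolating along the momentum to absorb a delay of one step appears in \cite{kak}. Here we use a hierarchy of delays, one for each layer.

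\subsection{Main Results}

Below, $c_0>0$ is a small absolute constant.

\begin{theorem}\label{thm:nc}
For all $n\ge2$, $B\ge1$, $L,\Delta,\sigma>0$ and $0<\eps^2\le c_0L\Delta$,
\[
T_{\rm nc}(\eps)\asymp d+\frac{L\Delta}{\eps^2}\Big(D\Big(\frac{\sigma^2}{\eps^2}\Big)+\frac{\sigma^2}{n\eps^2}\Big).
\]
MTPP with $\beta=0$ attains the upper bound.
\end{theorem}

\begin{theorem}\label{thm:sc}
Let $n\ge2$, $B\ge1$, $\kappa\ge4$, $0<\eps\le c_0\Delta$ and $S=\sigma^2/(\sqrt\kappa\,\mu\eps)$. Then
\[
T_{\rm sc}(\eps)\asymp d+\frac{\sigma^2}{n\mu\eps}+\sqrt\kappa\Big(\log\frac\Delta\eps+D(S)\min\Big\{\log\frac\Delta\eps,\ \log(2+S)\Big\}\Big).
\]
MTPP attains the upper bound, with the stronger guarantee $\E f(\hat x)-f^*\le\eps$.
\end{theorem}

To define transient times, regard $\Delta$ and $\sigma$ as constants, together with $L$ in the nonconvex case and $\mu$ in the strongly convex case. Fix a sufficiently large constant $C$. The \emph{optimal transient time} is the least $T_0\ge1$ such that error $C/\sqrt{nT}$, respectively $C/(nT)$, is attainable for every $T\ge T_0$.

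\begin{corollary}\label{cor}
\textup{(i)} Once $T$ exceeds an absolute constant times $d$, the minimax value of $\E\norm{\nabla f(\hat x)}^2$ has order
\begin{equation}\label{eq:rate}
\min\Big\{L\Delta,\ \sigma\sqrt{\frac{L\Delta}{nT}}+\frac{L\Delta}TD\Big(\frac{\sigma^2T}{L\Delta}\Big)\Big\}.
\end{equation}
\textup{(ii)} The optimal transient time is $\Theta(nd^2)$ for nonconvex objectives and $\Theta(\sqrt\kappa(\log\kappa+d\log n))$ for strongly convex objectives.
\end{corollary}

\begin{remark}
Since $D(a)\le D(n)+2\sqrt{a/n}$, the rate \eqref{eq:rate} is always $O(\sigma\sqrt{L\Delta/(nT)}+dL\Delta/T)$. Compared with \eqref{eq:btpp}, the second and fourth terms disappear and $d^3$ becomes at most $d$. As $\sigma\to0$, the two complexities become $d+L\Delta/\eps^2$ and $d+\sqrt\kappa\log(\Delta/\eps)$, even for $B=1$.
\end{remark}

\begin{remark}
The lower bounds apply to bounded-degree expanders, which have constant spectral gap. Hence the logarithmic gap between the lower bounds and the gossip algorithms of \cite{lu,yuan} cannot in general be closed by a better algorithm. Heterogeneity is used only for the term $d$: with identical data, our lower bounds still hold after subtracting $O(d)$.
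\end{remark}

For nonconvex objectives, random teams can be avoided.

\begin{proposition}\label{prop:static}
If $B\ge19$, the upper bound of Theorem \ref{thm:nc} is also attained on one fixed undirected graph of maximum degree at most $B$.
\end{proposition}

\section{Analysis of Multilevel Tree Push-Pull}\label{sec:analysis}

Two lemmas give the upper bounds. The first says that the depth of the tree is paid for only once.

\begin{lemma}\label{l:cost}
MTPP is a degree-$B$ algorithm whose number of iterations depends only on the teams and has expectation
\[
O\Big(d+\sum_{t<K}\Big[D\Big(\frac{\sigma^2}{\nu_t^2}\Big)+\frac{\sigma^2}{n\nu_t^2}\Big]\Big).
\]
\end{lemma}

Let $\E_t$ be the expectation conditional on all teams and samples used in $\hg_0,\dots,\hg_{t-1}$. The second lemma bounds the extra variance by recent gradients. It involves neither the momentum nor the heterogeneity, which is why acceleration survives.

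\begin{lemma}\label{l:var}
Under Assumptions \ref{a:var} and \ref{a:smooth}, we have $\E_t\hg_t=\nabla f(y_t)$ and
\[
V_t:=\E_t\norm{\hg_t-\nabla f(y_t)}^2\le\nu_t^2+\sum_{k\ge1}c_k\norm{\hg_{t-k}}^2,\qquad c_k=\frac{0.95^k}{100}.
\]
\end{lemma}

We turn to the lower bounds, and first show that the term $d$ is needed.

\begin{lemma}\label{l:start}
Let $(B+1)^T\le n/2$ and $a>0$. In a sufficiently large dimension, for every degree-$B$ algorithm there are quadratics $f_i$ with Hessian $aI$ and exact gradients such that $f(0)-f^*=\Delta$ and $\frac a2\E\norm{\hat x-x^*}^2\ge\Delta/11$.
\end{lemma}

For the other terms, split $p=KN$ coordinates into $K$ blocks of size $N$. Let $u_k$ be supported on block $k$, with independent uniform entries $\pm N^{-1/2}$, so that $u=(u_1,\dots,u_K)$ is orthonormal. Put $r(x)=\sqrt{1+\norm x^2}$ and fix $\tau>0$. We say that $u_k$ is \emph{hidden from $x$} if $|\ip{u_k}x|\le\tau r(x)$.

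A \emph{chain} with bounds $G_1,\dots,G_K>0$ is a function $f=\Lambda_0+\dots+\Lambda_K$ such that:
\begin{itemize}
\item[(a)] $\Lambda_k$ depends on $u$ only through $u_1,\dots,u_k$;
\item[(b)] $\norm{\nabla\Lambda_k(x)}\le G_k$ for all $x$ and all $k\ge1$;
\item[(c)] for $k\ge2$, $\nabla\Lambda_k(x)=0$ whenever $u_{k-1}$ and $u_k$ are both hidden from $x$.
\end{itemize}
All agents receive $f_i=f$ and the following oracle, modeled on \cite{arj}. Let $\pi_k=\min\{1,G_k^2/\sigma^2\}$. Let $j$ be the largest index such that $u_j$ is not hidden from $x$, with $j=0$ if there is none. For $\xi$ uniform on $[0,1]$, return
\begin{equation}\label{eq:oracle}
g(x,\xi)=\sum_{k=0}^j\nabla\Lambda_k(x)+\frac{\mathbf 1\{\xi\le\pi_{j+1}\}}{\pi_{j+1}}\nabla\Lambda_{j+1}(x),
\end{equation}
omitting the last term if $j=K$. By (b) and (c), this satisfies Assumption \ref{a:var}.

A query reveals the next direction with probability only $\pi_k$. So about $1/\pi_k$ queries must be made by agents that know the previous direction, and spreading it takes about $D(1/\pi_k)$ iterations. The next lemma makes this precise.

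\begin{lemma}\label{l:speed}
Let $1\le h\le K_0\le K$ and $(B+1)^T>n/2$, and let $N$ be sufficiently large in terms of $n,T,K,\tau$. Suppose that, for every $u$, the probability that $u_{K_0},\dots,u_K$ are all hidden from the output of a degree-$B$ algorithm is less than $1/2$. Then
\[
\sum_{k=1}^{K_0}D\Big(\frac{\sigma^2}{G_k^2}\Big)\le7T,\qquad h\sigma^2\le4nT\max_{K_0-h<k\le K_0}G_k^2.
\]
\end{lemma}

It remains to supply chains. The first is a variant of the function of \cite{carmon}. The second truncates the links of Nesterov's quadratic \cite{nesterov}, in the spirit of \cite{ws,wbss}. In both lemmas, the required smallness of $\tau$ does not depend on $N$ or $u$.

\begin{lemma}\label{l:ncchain}
There is an absolute constant $C_1$ with the following property. For every $K$ and all small $\tau$, there is a $C_1$-smooth chain with $G_k=C_1$ and $f(0)-f^*\le C_1K$, such that $\norm{\nabla f(x)}\ge1$ whenever $u_K$ is hidden from $x$.
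\end{lemma}

\begin{lemma}\label{l:scchain}
Let $\kappa\ge4$, $\theta=6/\sqrt\kappa$, $h=\lceil1/\theta\rceil$, $K_0\ge1$ and $K=K_0+h-1$. For all small $\tau$, there is a $\kappa$-smooth, $1$-strongly convex chain with $G_k^2=5\sqrt\kappa\,e^{-2\theta k}$ and $f(0)-f^*\le1$, such that $\norm{x-x^*}^2\ge e^{-2\theta K_0}/70$ whenever $u_{K_0},\dots,u_K$ are hidden from $x$.
\end{lemma}

\section{Conclusions}\label{sec:concl}

Under the assumptions of BTPP, a degree bound costs the network latency once, and then a logarithm of the noise level at each step. MTPP pays no more, and no algorithm pays less. The results are theoretical: the constants are not optimized, and the lower bounds use high dimension. We have not shown that the rate of Theorem \ref{thm:sc} is attainable on a fixed graph.

\appendix
\section{Proofs of Key Lemmas}

\subsection{Proof of Lemma \ref{l:cost}}

We first check the timing. In slot $s$, layer $j$ knows the states with index at most $s-j$. For $t=s+j$ it can therefore compute every $y_{t,k}$ with $k\ge2j$, which covers the forecasts it needs. In slot $s-1$ its children worked for step $(s-1)+(j+1)=t$. Hence the root obtains exactly \eqref{eq:est}, where $I_{t,j}$ is the concatenation of the teams of layer $j$ in slot $t-j$.

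Items 1, 2 and 4 take $O(1)$ iterations per slot. So the slots $s<0$ cost $O(d)$ in total.

Consider item 3 in a slot $s\ge0$. Arrange each team as a $(B+1)$-ary tree below its recruiter. The two points travel down this tree and the sum travels up, in $O(D(m_s))$ stages. Let $R$ be the largest number of times that one agent is drawn in this slot. In each stage an agent sends and receives at most $2(B+1)(R+1)$ vectors. By K\H{o}nig's edge-coloring theorem, the stage splits into $O(R)$ iterations in which each agent sends and receives at most $B$ vectors. The queries take $2R$ iterations.

By \eqref{eq:H}, the slot contains at most $2(B+1)^Hm_s\le2\sqrt n$ draws. Since $R-1$ is at most the number of coinciding pairs of draws, $\E R\le3$. The expected cost of the slot is therefore $O(D(m_s))=O(D(\sigma^2/\nu_s^2))$.

A step $t\ge t_1$ costs $O(d+\sigma^2/(n\nu_t^2))$. There $m_t>n^{1/4}$, so $d\lesssim D(m_t)\lesssim D(\sigma^2/\nu_t^2)$. \qed

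\subsection{Proof of Lemma \ref{l:var}}

For $t\ge t_1$ the claim is immediate, so let $t<t_1$. All forecasts $y_{t,k}$ are determined by $\hg_0,\dots,\hg_{t-1}$. The lists and samples in \eqref{eq:est} are used for step $t$ only. The summands are thus conditionally independent, and their means telescope to $\nabla f(y_t)$. The levels $j>t$ may be omitted because both of their forecasts are zero.

A difference $g_i(y)-g_i(y')$ has second moment at most $2\sigma^2+L^2\norm{y-y'}^2$. Hence
\[
V_t\le\frac{\sigma^2}n+\sum_{j=0}^{\min\{H,t\}}\frac{2\sigma^2+L^2\norm{y_{t,k_j}-y_{t,k_{j+1}}}^2}{2^jm_{t-j}}.
\]
We have $n\ge m_t$ and $\sigma^2/m_{t-j}\le(3/2)^j\nu_t^2/C_0$. So the terms containing $\sigma^2$ sum to at most $9\nu_t^2/C_0$. By \eqref{eq:H}, \eqref{eq:forecast} and Cauchy--Schwarz,
\[
L^2\norm{y_{t,k_j}-y_{t,k_{j+1}}}^2\le162(j+1)^3\sum_{k_j<k\le k_{j+1}}\norm{\hg_{t-k}}^2.
\]
Each $k$ occurs for at most one $j$, and then $k\le8(j+1)$. Since $0.95^8>1/2$, we can choose an absolute $C_0\ge9$ with $162(j+1)^3/(2^jC_0)\le0.95^{8(j+1)}/100$ for all $j$. The right side is at most $c_k$. \qed

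\subsection{Proof of Lemma \ref{l:start}}

For any $x$ independent of $u_k$, Hoeffding's inequality gives
\begin{equation}\label{eq:hoeff}
\Pr(u_k\text{ is not hidden from }x)\le2e^{-N\tau^2/2}.
\end{equation}
Take $K=n$, $\rho=\sqrt{2\Delta/(an)}$ and $f_i(x)=\frac a2\norm x^2-an\rho\ip{u_i}x$. Then $x^*=\rho\sum_iu_i$ and $f(0)-f^*=\frac a2\norm{x^*}^2=\Delta$.

Fix the seed and a sequence of $T$ graphs. By the in-degree bound, $\hat x$ depends on at most $(B+1)^T\le n/2$ of the $u_i$. Apply \eqref{eq:hoeff} to the others, and take a union bound over the at most $2^{n^2T}$ sequences of graphs. For large $N$, with probability at least $3/4$, at least $n/2$ of the $u_i$ are hidden from $\hat x$, however the graphs are chosen.

Choose $\tau$ with $\tau\sqrt{1+4n\rho^2}\le\rho/2$. On the above event, either $\norm{\hat x}>2\norm{x^*}$, or $|\ip{u_i}{\hat x}|\le\rho/2$ for each hidden $u_i$. In both cases $\norm{\hat x-x^*}^2\ge\norm{x^*}^2/8$. Some realization of $u$ therefore gives $\frac a2\E\norm{\hat x-x^*}^2\ge3\Delta/32\ge\Delta/11$. \qed

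\subsection{Proof of Lemma \ref{l:speed}}

Give each agent a \emph{level}, initially $0$. When an agent at level $\ell<K$ draws a sample $\xi\le\pi_{\ell+1}$, its level becomes $\ell+1$. After communication, each agent takes the maximum of its own level and those of its in-neighbors. Tyurin and Richt\'arik \cite{tr} study a related process.

\emph{Step 1: directions above the level are hidden.} Fix the seed, all samples and a sequence of graphs. The levels are then deterministic. Consider a modified run in which, for an agent at level $\ell$, the index $j$ in \eqref{eq:oracle} is chosen among $0,\dots,\ell$ only. If $j<\ell$, the answer involves only $u_1,\dots,u_\ell$. If $j=\ell$, it involves $u_{\ell+1}$ only when the level rises. By induction, everything known to an agent at level $\ell$ in the modified run is a function of $u_1,\dots,u_\ell$.

Call $u$ \emph{bad} if some query or the output of the modified run fails to hide a direction above the level of the agent producing it. By \eqref{eq:hoeff} this has probability at most $2K(nT+1)e^{-N\tau^2/2}$. If $u$ is not bad, the modified and true runs coincide, by induction over the iterations. For large $N$, a union bound over all sequences of graphs shows that, with probability at least $3/4$, $u$ is bad for none of them.

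An adaptive run coincides with the run along the graphs it actually uses. So with probability at least $3/4$, every direction above the final level of agent 1 is hidden from $\hat x$. By the hypothesis of the lemma,
\begin{equation}\label{eq:reach}
\Pr(\text{some agent reaches level }K_0)>1/4.
\end{equation}

\emph{Step 2: levels grow slowly.} The highest level rises by at most one per iteration, so $K_0\le T$.

Give level $\ell$ the weight $\prod_{k\le\ell}\pi_k^{-1}$, which is nondecreasing in $\ell$. The total weight of the agents starts at $n$. A query at level $\ell<K$ uses a fresh sample, so it multiplies the agent's conditional expected weight by $(1-\pi_{\ell+1})+1\le2$. After communication, an agent's weight is at most the sum of its own weight and those of its in-neighbors. Since out-degrees are at most $B$, the total grows by a factor of at most $B+1$, whichever graph is used. Markov's inequality and \eqref{eq:reach} give
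\begin{equation}\label{eq:weight}
\prod_{k\le K_0}\pi_k^{-1}\le4n(2B+2)^T.
\end{equation}
As $n/2<(B+1)^T$ and $T\ge1$, the right side is at most $(B+1)^{6T}$. Taking logarithms and adding $K_0\le T$ proves the first inequality.

Let $\pi=\max_{K_0-h<k\le K_0}\pi_k$. To reach level $K_0$, at least $h$ of the $nT$ samples must satisfy $\xi\le\pi$. Markov's inequality and \eqref{eq:reach} give $h\le4nT\pi$, which implies the second inequality. \qed

\subsection{Proof of Lemma \ref{l:ncchain}}

Fix nonnegative, nondecreasing $C^2$ functions $\psi,\phi$ that are bounded together with their first two derivatives. Require $\psi=0$ on $(-\infty,0]$, $\psi=1$ on $[1,\infty)$, and $\phi'\ge3$ on $[-2,1]$. Put $z_0=1$ and $z_k=\ip{u_k}x-\tau r(x)$, and define
\[
\Lambda_0=\tfrac12\norm x^2,\qquad\Lambda_k=-\psi(z_{k-1})\phi(z_k).
\]
If $u_{k-1}$ is hidden from $x$, then $z_{k-1}\le0$ and $\nabla\Lambda_k(x)=0$. So (a) and (c) hold.

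Let $\Phi(z)=-\sum_k\psi(z_{k-1})\phi(z_k)$. Its partial derivatives are bounded by an absolute constant $A$, and its Hessian is tridiagonal with bounded entries. Note that $\norm{\nabla r}\le1$ and $0\preceq\nabla^2r\preceq I$. For $\tau\le1/K$, the Jacobian $Z$ of $x\mapsto(z_1,\dots,z_K)$ has norm at most $2$, and
\[
\nabla^2f=I+Z^\top\nabla^2\Phi\,Z-\tau\Big(\sum_k\partial_k\Phi\Big)\nabla^2r
\]
is bounded by an absolute constant. So is each $\norm{\nabla\Lambda_k}$ with $k\ge1$. Also $f(0)-f^*\le K\sup\phi$. This determines $C_1$.

Suppose $u_K$ is hidden from $x$. If $\norm x\ge2AK+1$, then $\norm{\nabla f(x)}\ge\norm x-2AK\ge1$. Otherwise, let $k$ be the first index with $z_k<1$, which exists because $z_K\le0$. Then $\psi(z_{k-1})=1$, so $\partial_k\Phi\le-\phi'(z_k)$ and
\[
\ip{u_k}{\nabla f(x)}\le z_k-\phi'(z_k)+\tau r(x)+\tau AK\le-2+\tau(3AK+2).
\]
This is at most $-1$ for small $\tau$. \qed

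\subsection{Proof of Lemma \ref{l:scchain}}

Here $O(\tau)$ may depend on $K$ and $\kappa$. Put $w_k=\frac{\sqrt\theta}3e^{-\theta k}$ and $q_k=2\sum_{l=k}^Kw_l$, with $q_{K+1}=0$. Since $\theta\le3$,
\begin{equation}\label{eq:q}
q_k\le\frac{2w_k}{1-e^{-\theta}}\le\frac{8w_k}\theta.
\end{equation}
Define $\chi_k$ by $\chi_k(0)=0$ and $\chi_k'(y)=\min\{\frac\kappa{16}\max\{y,0\},q_k\}$. Let
\[
\Lambda_0=\norm x^2,\qquad\Lambda_1=-q_1\ip{u_1}x,\qquad\Lambda_k=\chi_k\big(\ip{u_{k-1}-u_k}x-2\tau r(x)\big)\quad(k\ge2).
\]
Properties (a) and (c) are immediate. For small $\tau$ we have $\norm{\nabla\Lambda_k}^2\le4q_k^2\le5\sqrt\kappa\,e^{-2\theta k}$, which is (b).

\emph{Curvature.} Along a line with unit direction $e$, the derivative of $f$ is Lipschitz. Almost everywhere, the second derivative is
\[
2+\sum_{k\ge2}\eta_k\ip{u_{k-1}-u_k-2\tau\nabla r}e^2-2\tau\sum_{k\ge2}\chi_k'\,e^\top\nabla^2r\,e
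\]
for some $\eta_k\in[0,\kappa/16]$. The squared inner products sum to at most $(2+2\tau\sqrt K)^2\le8$. So for small $\tau$ the second derivative lies in $[1,2+\kappa/2]\subseteq[1,\kappa]$.

\emph{Minimizer.} Let $x^\circ=\sum_kw_ku_k$, so that $\norm{x^\circ}^2\le1/18$. From $(e^\theta-1)(1-e^{-\theta})\ge\theta^2=36/\kappa$ and \eqref{eq:q} we get $\frac\kappa{16}(w_{k-1}-w_k)>q_k$. For small $\tau$, the argument of each $\chi_k$ at $x^\circ$ therefore lies in the region where $\chi_k(y)=q_ky-8q_k^2/\kappa$. Since $q_k-q_{k+1}=2w_k$, it follows that $\norm{\nabla f(x^\circ)}=O(\tau)$. Hence $\norm{x^*-x^\circ}=O(\tau)$. Using $f(0)=0$ and \eqref{eq:q},
\[
f(0)-f^*=\norm{x^\circ}^2+\frac8\kappa\sum_{k\ge2}q_k^2+O(\tau)\le16\norm{x^\circ}^2+O(\tau)\le1.
\]

\emph{Distance.} If $\norm x>2$, then $\norm{x-x^*}\ge1$. If $\norm x\le2$ and $u_{K_0},\dots,u_K$ are hidden from $x$, then $h\theta\ge1$ and $(h-1)\theta\le1$ give
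\[
\norm{x-x^*}^2\ge\sum_{k=K_0}^Kw_k^2-O(\tau)\ge\frac{e^{-2\theta K_0}}{9e^2}-O(\tau)\ge\frac{e^{-2\theta K_0}}{70}.\qquad\qed
\]

\section{Proofs of the Main Results}

We use two observations in both theorems.

First, the running time of MTPP can be made deterministic. Before starting, redraw all teams until the running time is at most twice its mean. This conditions on an event of probability at least $1/2$, so it at most doubles the expectation of a nonnegative error. It thus suffices to reach half of the target error.

Second, let $c_0<1/11$. Lemma \ref{l:start}, with $a=L$ or $a=\mu$, shows that any successful algorithm has $(B+1)^T>n/2$. Thus $T\ge d/2$, and Lemma \ref{l:speed} is available.

\subsection{Proof of Theorem \ref{thm:nc}}

\emph{Upper bound.} For any $x,g$ and $\gamma=1/(2L)$, smoothness gives
\begin{equation}\label{eq:descent}
4Lf(x-\gamma g)\le4Lf(x)-\norm{\nabla f(x)}^2-\tfrac12\norm g^2+\norm{g-\nabla f(x)}^2.
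\end{equation}
Take $\beta=0$, $\nu_t^2=\eps^2/4$ and $K=\lceil16L\Delta/\eps^2\rceil$, so that $x_t=y_t$. Sum \eqref{eq:descent} over $t$ and use Lemma \ref{l:var}. Since $\sum_kc_k\le1/2$, the terms $\E\norm{\hg_t}^2$ are absorbed, and
\[
\frac1K\sum_{t<K}\E\norm{\nabla f(x_t)}^2\le\frac{4L\Delta}K+\frac{\eps^2}4\le\frac{\eps^2}2.
\]
Output $x_t$ for a uniformly random $t<K$. Lemma \ref{l:cost} gives the stated cost.

\emph{Lower bound.} Rescaling $x$ and $f$ preserves $L\Delta/\eps^2$ and $\sigma/\eps$, so we may assume $L=C_1$ and $\eps=1/2$. Use the chain of Lemma \ref{l:ncchain} with $K=K_0=h=\lfloor\Delta/C_1\rfloor$. For small $c_0$, we have $K\asymp L\Delta/\eps^2$. If $u_K$ were hidden from $\hat x$ with probability at least $1/2$, then $\E\norm{\nabla f(\hat x)}^2\ge1/2>\eps^2$. A successful algorithm therefore satisfies the hypothesis of Lemma \ref{l:speed}. This yields $T\gtrsim KD(\sigma^2/\eps^2)$ and $T\gtrsim K\sigma^2/(n\eps^2)$. \qed

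\subsection{Proof of Theorem \ref{thm:sc}}

\emph{Upper bound.} Set
\[
\alpha=\frac1{100\sqrt\kappa},\qquad\beta=\frac{1-\alpha}{1+\alpha},\qquad\Delta_t=\Big(1-\frac\alpha2\Big)^t\Delta,\qquad\nu_t^2=\frac{\alpha\Delta_t}\gamma=\frac{\sqrt\kappa\,\mu\Delta_t}{50}.
\]
We use Nesterov's potential \cite{nesterov}. Let $\mu'=\alpha^2/\gamma\le\mu$ and
\[
z_t=y_t+\frac{y_t-x_t}\alpha,\qquad v_t=(1-\alpha)z_t+\alpha y_t,\qquad\Psi_t=f(x_t)-f^*+\frac{\mu'}2\norm{z_t-x^*}^2.
\]
Recursion \eqref{eq:rec} gives $z_{t+1}=v_t-(\gamma/\alpha)\hg_t$. Hence
\begin{align*}
\E_tf(x_{t+1})&\le f(y_t)-\gamma\norm{\nabla f(y_t)}^2+\tfrac\gamma4\E_t\norm{\hg_t}^2,\\
\tfrac{\mu'}2\E_t\norm{z_{t+1}-x^*}^2&=\tfrac{\mu'}2\norm{v_t-x^*}^2-\alpha\ip{\nabla f(y_t)}{v_t-x^*}+\tfrac\gamma2\E_t\norm{\hg_t}^2.
\end{align*}
Since $\alpha(v_t-x^*)=(1-\alpha)(y_t-x_t)+\alpha(y_t-x^*)$, strong convexity gives
\[
f(y_t)-\alpha\ip{\nabla f(y_t)}{v_t-x^*}\le(1-\alpha)f(x_t)+\alpha f^*-\tfrac{\alpha\mu}2\norm{y_t-x^*}^2.
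\]
Also $\norm{v_t-x^*}^2\le(1-\alpha)\norm{z_t-x^*}^2+\alpha\norm{y_t-x^*}^2$ and $\norm{\nabla f(y_t)}^2=\E_t\norm{\hg_t}^2-V_t$. Combining these,
\[
\E_t\Psi_{t+1}\le(1-\alpha)\Psi_t-\tfrac\gamma4\E_t\norm{\hg_t}^2+\gamma V_t.
\]
Unroll this inequality and insert Lemma \ref{l:var}. Every $\E\norm{\hg_t}^2$ receives a nonpositive coefficient, because
\[
\sum_{k\ge1}c_k(1-\alpha)^{-k}\le\frac1{100}\sum_{k\ge1}\Big(\frac{95}{99}\Big)^k<\frac14.
\]
As $\Psi_0\le2\Delta$, we obtain
\[
\E\Psi_K\le2(1-\alpha)^K\Delta+\alpha\sum_{t<K}(1-\alpha)^{K-1-t}\Delta_t=2\Delta_K.
\]
Output $x_K$ for the first $K$ with $\Delta_K\le\eps/4$, so that $K\asymp\sqrt\kappa\log(\Delta/\eps)$. For $t<K$,
\[
\sigma^2/\nu_t^2\le200S(1-\alpha/2)^{K-1-t}.
\]
Thus $\sum_t\sigma^2/(n\nu_t^2)\lesssim\sigma^2/(n\mu\eps)$. Each $D(\sigma^2/\nu_t^2)$ is $O(D(S))$, and only $O(\sqrt\kappa\log(2+S))$ of them exceed $1$. Lemma \ref{l:cost} gives the stated cost.

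\emph{Lower bound.} Rescale so that $\mu=\Delta=1$. Use the chain of Lemma \ref{l:scchain} with
\[
K_0=\Big\lfloor\frac1{2\theta}\ln\frac1{300\eps}\Big\rfloor.
\]
For small $c_0$, we have $K_0\ge h$ and $K_0\asymp\sqrt\kappa\log(1/\eps)$. If $u_{K_0},\dots,u_K$ were hidden from $\hat x$ with probability at least $1/2$, then $\frac12\E\norm{\hat x-x^*}^2\ge300\eps/280>\eps$. So Lemma \ref{l:speed} applies to every successful algorithm. Since $e^{-2\theta K_0}\lesssim\eps$,
\[
\sigma^2/G_{K_0-i}^2\gtrsim Se^{-2\theta i}\qquad(0\le i<K_0).
\]
The second inequality of that lemma gives $T\gtrsim hS/n\gtrsim\sigma^2/(n\eps)$. The first gives $T\gtrsim K_0$.

If $S\ge2$, each index $i<K_0$ with $i\le(\ln S)/(4\theta)$ contributes $\gtrsim D(\sqrt S)\gtrsim D(S)$ to the sum in the first inequality. There are at least $\min\{K_0,(\ln S)/(4\theta)\}$ such indices, which yields the last term of the theorem. If $S<2$, that term is $O(\sqrt\kappa)$ and is already covered. \qed

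\subsection{Proof of Corollary \ref{cor}}

(i) The output $0$ has error at most $2L\Delta$. Next let $\eps^2$ be a large constant times the second entry of \eqref{eq:rate}, and suppose $\eps^2\le c_0L\Delta$. Then $\sigma^2/\eps^2\le\sigma^2T/(L\Delta)$, and Theorem \ref{thm:nc} gives $T_{\rm nc}(\eps)\le T$.

Conversely, suppose an error $\eps^2\le c_0L\Delta$ is attained in $T$ iterations. The theorem gives $\eps^2\gtrsim\sigma\sqrt{L\Delta/(nT)}$ and $a:=\eps^2T/(L\Delta)\gtrsim D(\sigma^2/\eps^2)$. Hence $D(\sigma^2T/(L\Delta))\le D(\sigma^2/\eps^2)+a\lesssim a$, as required.

(ii) In the nonconvex case, \eqref{eq:rate} is $O(1/\sqrt{nT}+d/T)$, which is $O(1/\sqrt{nT})$ for $T\gtrsim nd^2$. Conversely, take $\eps^2=C/\sqrt{nT}$ with $n$ large. Then $D(\sigma^2/\eps^2)\gtrsim d$, and Theorem \ref{thm:nc} forces $T\gtrsim d\sqrt{nT}$. So $T\gtrsim nd^2$.

In the strongly convex case, take $\eps=C/(nT)$ and write $T=a\sqrt\kappa$, so that $S\asymp na/C$. Once $T$ exceeds a constant, Theorem \ref{thm:sc} applies. It first forces $a\gtrsim1$, and then $a\gtrsim\log\kappa+d\log n$. Conversely, for $a\ge2$ its upper bound is
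\[
O\big(T/C+\sqrt\kappa(\log\kappa+d\log n+\log^2a)\big).
\]
This is at most $T$ once $a$ exceeds a large multiple of $\log\kappa+d\log n$. \qed

\subsection{Proof of Proposition \ref{prop:static}}

We use gradient tracking \cite{gt} with several gossip rounds per step, as in DeTAG \cite{lu}. We add an exact start and let the noise level set the number of rounds.

Let $J=\frac1n\mathbf1\mathbf1^\top$, $\Pi=I-J$ and $B'=\lfloor B/19\rfloor$. By \cite{mss}, for every $n$ and $q\ge3$ there are $q$ permutation matrices of order $n$ whose average $P$ satisfies $\norm{P-J}_2\le2\sqrt{q-1}/q$. Take $q=8B'$, so that $\norm{P-J}_2^2\le1/(2B')$. The edges of these permutations, together with a $(B'+1)$-ary tree, form an undirected graph of degree at most $19B'$. Put
\[
\rho=\min\Big\{\frac1{32},\frac{\eps^2}{36\sigma^2}\Big\},\qquad b=\Big\lceil\frac{3\sigma^2}{n\eps^2}\Big\rceil,\qquad K=\Big\lceil\frac{12L\Delta}{\eps^2}\Big\rceil.
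\]
Some power $W$ of $P$, with exponent $O(D(\sigma^2/\eps^2))$, satisfies $\norm{W-J}_2^2\le\rho$.

For matrices with one row per agent, write $\norm X^2=\frac1n\norm X_F^2$. Let row $i$ of $\mathbf G_t$ average $b$ stochastic gradients of $f_i$ at row $i$ of $X_t$. Start with $X_0=0$ and $Y_0=J\mathbf G_0$, computed on the tree, and iterate
\[
X_{t+1}=W(X_t-\gamma Y_t),\qquad Y_{t+1}=W(Y_t+\mathbf G_{t+1}-\mathbf G_t).
\]
The row means satisfy $\bar y_t=\bar g_t$ and $\bar x_{t+1}=\bar x_t-\gamma\bar g_t$. Let $a_t=L^2\E\norm{\Pi X_t}^2$ and $e_t=\E\norm{\Pi Y_t}^2$, so that $a_0=e_0=0$. Split $\mathbf G_{t+1}-\mathbf G_t$ into two noise terms and a gradient difference. This gives
\[
a_{t+1}\le\rho\big(2a_t+\tfrac12e_t\big),\qquad e_{t+1}\le4\rho\big(e_t+2\sigma^2+\tfrac14\E\norm{\bar g_t}^2+2a_t+2a_{t+1}\big).
\]
As $\rho\le1/32$,
\[
a_{t+1}+e_{t+1}\le\tfrac13(a_t+e_t)+\tfrac1{32}\E\norm{\bar g_t}^2+8\rho\sigma^2.
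\]
Hence $\sum_{t<K}a_t\le\frac3{64}\sum_{t<K}\E\norm{\bar g_t}^2+12K\rho\sigma^2$. Moreover $\E\norm{\bar g_t-\nabla f(\bar x_t)}^2\le a_t+\sigma^2/(nb)$. Summing \eqref{eq:descent} now yields
\[
\frac1K\sum_{t<K}\E\norm{\nabla f(\bar x_t)}^2\le\frac{4L\Delta}K+\frac{\sigma^2}{nb}+12\rho\sigma^2\le\eps^2.
\]
Stop at a uniformly random $t<K$ and compute $\bar x_t$ on the tree. The total cost is $O(d+K(b+D(\sigma^2/\eps^2)))$. \qed

\end{document}
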